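\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the unconditional KLS bound]{A short proof of the KLS bound\\ for unconditional log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mikulincer and Zadik that
isotropic unconditional log-concave measures have a bounded Poincar\'e
constant, and we obtain the explicit bound $8$. An explicit change of variables
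makes the potential strictly convex on one orthant, where the classical Bochner
formula then gives a spectral gap. A one-dimensional estimate carries the gap
over to the whole space.
\end{abstract}

\maketitle

\section{Introduction}
The Poincar\'e constant $\CP(\mu)$ of a probability measure $\mu$ on $\R^n$ is
the least $C$ for which
\begin{equation}\label{eq:poincare}
 \Var_\mu(f)\le C\,\E_\mu\left[|\nabla f|^2\right]
\end{equation}
holds for all locally Lipschitz $f:\R^n\to\R$. We consider log-concave measures,
that is, $\mu=e^{-V}dx$ with $V:\R^n\to\R\cup\{\infty\}$ convex. A function on
$\R^n$ is \emph{unconditional} if it is even in each coordinate, and $\mu$ is
unconditional if $V$ is. The measure is \emph{isotropic} if $X\sim\mu$ has mean
zero and identity covariance. The purpose of this note is to give a short proof
of the following result.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\mu$ be an isotropic, unconditional, log-concave
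probability measure on $\R^n$. Then
\[
 \CP(\mu)\le 8.
\]
\end{theorem}

With a universal constant in place of $8$, this is the main theorem of
Mikulincer and Zadik \cite{MZ26}. It is the unconditional case of the
isoperimetric conjecture of Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS95},
a case in which Klartag \cite{Kla09} had proved $\CP(\mu)=O(\log^2n)$. Soon after
\cite{MZ26}, proofs of the full conjecture were given by Song and Zhang
\cite{SZ26}, by Bizeul, Klartag and Lehec \cite{BKL26}, and by Balasubramanian
and Kasiviswanathan \cite{BK26}. A much shorter proof has since been presented by
E.~Milman \cite{Mil26}.

As for the constant, the argument of \cite{MZ26} yields about $10^{12}$, and its
authors suggest that $8$ may be within reach. Theorem~\ref{thm:main} confirms
this. For general isotropic log-concave measures, \cite{Mil26} proves the bound
$161$ and reports that $16$ can be obtained. Products of Laplace distributions
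show that the constant in Theorem~\ref{thm:main} cannot be lowered below $2$.

\subsection{Ideas of the proof}
The proof has three ingredients.

The first is that curvature is needed only on average, and only in one
coordinate at a time. If a measure $\eta\propto e^{-W}$ on the positive orthant
satisfies $\nabla^2W\succeq\diag(k_1,\dots,k_n)$ for positive functions $k_i$,
then its Poincar\'e constant is at most $\max_i\E_\eta[1/k_i]$. The maximum is
\emph{outside} the expectation, and this is why the dimension never appears.

The second is that on the orthant such curvature can be created. There $V$ is
nondecreasing in each coordinate, so it stays convex under a substitution
$x_i=t(y_i)$ with $t$ convex. The Jacobian adds $-\sum_i\log t'(y_i)$ to the
potential, and we choose $t$ so that this term is strictly convex while $t'\le1$.
The resulting $k_i$ depends on $y_i$ alone, and $\E_\eta[1/k_i]$ is controlled by
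the fourth moment of $X_i$. This proves \eqref{eq:poincare} with $C=7$ for
unconditional functions.

The third is that this special case is enough. By symmetry, it remains to treat
$f$ which is odd in some coordinates and even in the others. Then $|f|$ is
unconditional, and
\[
 \Var_\mu(f)=\Var_\mu(|f|)+\left(\E_\mu|f|\right)^2.
\]
Since $f$ vanishes on a coordinate hyperplane, integration along lines bounds
the last term by $\E_\mu[|\nabla f|^2]$.

Only two results beyond basic real analysis are quoted. One is Pr\'ekopa's theorem
\cite{Pre73} that marginals, and hence convolutions, of log-concave functions are
log-concave. The other is the existence of a smooth first Neumann eigenfunction
on a smooth bounded domain, stated in Section~\ref{sec:harmonic}.

\subsection{Comparison with earlier proofs}
The closest work is \cite{MZ26}. From it we take the idea of writing $\mu$ as the
image of another measure under a coordinatewise contraction that preserves the
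convexity of $V$. Our $t'$ is the square of their weight $q_S$ with $S=2$. They
study the transformed measure on all of $\R^n$, where it is not log-concave. To
do so they construct a Dunkl--Langevin operator, establish its spectral theory
and two Bochner identities, determine the parity and sign of an eigenfunction,
and bootstrap a dichotomy in the parameter $S$. We stay on one orthant, where the
transformed measure is log-concave, and need none of these steps.

The first ingredient above is a coordinatewise form of Veysseire's harmonic mean
bound \cite{Vey10}, which Kolesnikov and Milman extended to convex domains
\cite[Theorem~4.1]{KM17}. That bound would give $\E_\eta[\max_i 1/k_i]$, which
can grow with $n$. We derive our form by applying the Cauchy--Schwarz inequality
to the eigenfunction estimate \eqref{eq:eigen}, which comes from Klartag's proof
of the improved Lichnerowicz inequality \cite{Kla23}. Changes of metric on the
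orthant were used to prove weighted Poincar\'e inequalities in
\cite{Kla13,KM16}, and the decomposition by parity appears in
\cite{Kla09,BK20}. Our contribution is the way these tools are combined, in
particular the reduction to unconditional functions through $|f|$.

The proofs of the full conjecture give more than Theorem~\ref{thm:main}, and our
argument does not replace them. The short proof in \cite{Mil26} rests on the
existence and regularity of the moment map, Bochner formulas for its Hessian
metric, a matrix Kato inequality, and an extremal problem for matrix fields.
Here the transport map is an explicit function of one variable, and Bochner's
formula is used once, in its Euclidean form. Other simplifications for the
general case, including a revision of \cite{BKL26} and an unpublished manuscript,
are known to us only through their mention in \cite{Mil26}. We use no result
from any of these works, nor from \cite{MZ26}.

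\subsection{Statement on Artificial Intelligence (AI) use}
The argument was found and written up by an AI model, starting from \cite{MZ26}.
It has not been refereed.

\subsection{Organization}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from the harmonic mean
bound, Theorem~\ref{thm:harmonic}, whose proof is in
Section~\ref{sec:harmonic}. Appendix~\ref{sec:approx} contains a routine
approximation argument.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $\mu=e^{-V}dx$ be as in Theorem~\ref{thm:main} and let $X\sim\mu$. By
Appendix~\ref{sec:approx}, we may assume that $V$ is finite and $C^\infty$, and
it suffices to prove \eqref{eq:poincare} for bounded Lipschitz functions. We
call these \emph{test functions}.

\subsection{The transformation of $\mu$}
Put $\Omega=(0,\infty)^n$ and define
\[
 t(r)=\sqrt{4+r^2}-2\quad(r>0),\qquad T(y)=(t(y_1),\dots,t(y_n))\quad(y\in\Omega).
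\]
Then $0<t'<1$ and $t''>0$, and $T$ is a diffeomorphism of $\Omega$ onto itself.
Let $\eta$ be the law of $Y=T^{-1}(|X_1|,\dots,|X_n|)$. Explicitly,
\begin{equation}\label{eq:Y}
 Y_i^2=X_i^2+4|X_i|.
\end{equation}
Since $(|X_1|,\dots,|X_n|)$ has density $2^ne^{-V}$ on $\Omega$, the density of
$\eta$ is $2^ne^{-W}$, where
\begin{equation}\label{eq:W}
 W(y)=V(T(y))-\sum_{i=1}^n\log t'(y_i).
\end{equation}

\subsection{A harmonic mean bound}
We will apply the following general estimate to $\eta$. It is proved in
Section~\ref{sec:harmonic}.

\begin{theorem}\label{thm:harmonic}
Let $\eta$ be any probability measure on $\Omega$ with density proportional to
$e^{-W}$, where $W\in C^\infty(\Omega)$. Suppose that
$\nabla^2W\succeq\diag(k_1,\dots,k_n)$ for continuous functions
$k_i:\Omega\to(0,\infty)$, and that $\E_\eta[1/k_i]\le M<\infty$ for each $i$.
Then every bounded Lipschitz $f:\Omega\to\R$ satisfies
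\[
 \Var_\eta(f)\le M\,\E_\eta\left[|\nabla f|^2\right].
\]
\end{theorem}

\subsection{Auxiliary results}
The first lemma checks the hypotheses of Theorem~\ref{thm:harmonic} with $M=7$.

\begin{lemma}\label{lem:curvature}
The function $k=-(\log t')''$ is positive, the potential \eqref{eq:W} satisfies
$\nabla^2W(y)\succeq\diag(k(y_1),\dots,k(y_n))$, and $\E[1/k(Y_i)]\le7$ for each $i$.
\end{lemma}

\begin{proof}
As $V$ is convex and even in $x_i$, we have $\partial_iV\ge0$ on $\Omega$. Hence
\[
 \nabla^2(V\circ T)(y)=DT(y)\,\nabla^2V(T(y))\,DT(y)
 +\diag\bigl(\partial_iV(T(y))\,t''(y_i)\bigr)\succeq0,
\]
which gives the bound on $\nabla^2W$. From $t'(r)=r/\sqrt{4+r^2}$ we get
$(\log t')'(r)=4/(4r+r^3)$. So $k>0$, and
\begin{equation}\label{eq:k}
 \frac1{k(r)}=\frac{(4r+r^3)^2}{4(4+3r^2)}
 =\frac{r^4}{12}+\frac{5r^2}{9}+\frac{16r^2}{9(4+3r^2)}
 \le\frac{r^4}{12}+\frac{5r^2}{9}+\frac{16}{27}.
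\end{equation}

We recall the proof of the classical bound $\E[X_i^4]\le6$. By Pr\'ekopa's
theorem, the function $F(s)=\mathbb P(|X_i|>s)=2\,\mathbb P(X_i>s)$ is log-concave
on $[0,\infty)$. Since $F(0)=1$, it follows that $F(a+b)\le F(a)F(b)$ for
$a,b\ge0$, and therefore
\[
 \frac{\E[X_i^4]}6=\int_0^\infty\!\!\int_0^\infty4ab\,F(a+b)\,da\,db
 \le\left(\int_0^\infty2aF(a)\,da\right)^2=\left(\E[X_i^2]\right)^2=1.
\]
By Cauchy--Schwarz, $\E|X_i|\le1$ and $\E[|X_i|^3]\le\sqrt6$. Thus \eqref{eq:Y}
gives $\E[Y_i^2]\le5$ and $\E[Y_i^4]\le6+8\sqrt6+16<42$. By \eqref{eq:k},
\[
 \E\left[\frac1{k(Y_i)}\right]\le\frac{42}{12}+\frac{25}9+\frac{16}{27}
 =\frac{371}{54}<7.\qedhere
\]
\end{proof}

The second lemma will take care of odd functions.

\begin{lemma}\label{lem:odd}
If a test function $g$ vanishes on the hyperplane $\{x_i=0\}$, then
\[
 \left(\E_\mu|g|\right)^2\le\E_\mu\left[(\partial_ig)^2\right].
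\]
\end{lemma}

\begin{proof}
Realize $X$ by drawing $(X,Z)$ uniformly from $\{(x,z):0<z<e^{-V(x)}\}$, and
condition on $Z$ and $(X_j)_{j\ne i}$. Since $V$ is convex and even in $x_i$, the
conditional law of $X_i$ is uniform on a symmetric interval $(-R,R)$, where $R$
depends on the conditioning variables. Let $h$ be $g$ viewed as a function of the
$i$th coordinate on this interval. Then $h(s)=\int_0^sh'$, so Fubini's theorem
gives
\[
 \int_{-R}^R|h(s)|\,ds\le\int_{-R}^R(R-|s|)\,|h'(s)|\,ds.
\]
Dividing by $2R$ and taking expectations, we obtain
\[
 \E|g(X)|\le\E\bigl[(R-|X_i|)\,|\partial_ig(X)|\bigr].
\]
Conditionally, both $R-|X_i|$ and $|X_i|$ are uniform on $(0,R)$. Hence
$\E[(R-|X_i|)^2]=\E[X_i^2]=1$, and the claim follows from Cauchy--Schwarz.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $g$ be an unconditional test function. Then $g(X)=g(T(Y))$ and
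$|\nabla g(X)|=|\nabla g(T(Y))|$ almost surely. By Theorem~\ref{thm:harmonic},
Lemma~\ref{lem:curvature} and $0<t'<1$,
\begin{equation}\label{eq:even}
 \Var_\mu(g)=\Var_\eta(g\circ T)\le7\,\E_\eta\left[|\nabla(g\circ T)|^2\right]
 \le7\,\E_\mu\left[|\nabla g|^2\right].
\end{equation}

Now let $f$ be any test function. Splitting it into even and odd parts in each
coordinate in turn, we write $f=\sum_{I\subseteq\{1,\dots,n\}}f_I$, where the
test function $f_I$ is odd in $x_i$ for $i\in I$ and even in $x_i$ for
$i\notin I$. If $i$ lies in exactly one of $I$ and $J$, then $f_If_J$ and
$\langle\nabla f_I,\nabla f_J\rangle$ are odd in $x_i$, and so have mean zero.
Likewise $\E_\mu[f_I]=0$ for $I\ne\emptyset$. Consequently,
\[
 \Var_\mu(f)=\sum_I\Var_\mu(f_I),\qquad
 \E_\mu\left[|\nabla f|^2\right]=\sum_I\E_\mu\left[|\nabla f_I|^2\right],
\]
and it suffices to treat each $f_I$ separately.

The function $f_\emptyset$ is covered by \eqref{eq:even}. If $I\neq\emptyset$,
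pick $i\in I$. Then $f_I$ vanishes on $\{x_i=0\}$, while $|f_I|$ is an
unconditional test function with $\bigl|\nabla|f_I|\bigr|=|\nabla f_I|$ almost
everywhere. By \eqref{eq:even} and Lemma~\ref{lem:odd},
\[
 \Var_\mu(f_I)=\E_\mu[f_I^2]=\Var_\mu(|f_I|)+\left(\E_\mu|f_I|\right)^2
 \le(7+1)\,\E_\mu\left[|\nabla f_I|^2\right].\qedhere
\]
\end{proof}

\section{A spectral gap on the orthant: proof of the harmonic mean bound}\label{sec:harmonic}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
We work on bounded subdomains, where no question of integrability arises.

\textbf{Step 1: Choose an eigenfunction.}
For $m>2n$, let
\[
 D_m=\Bigl\{y\in\Omega:\ \sum_i\left(y_i+y_i^{-1}\right)<m\Bigr\}.
\]
These sets are convex, have smooth boundary and compact closure in $\Omega$, and
increase to $\Omega$. Fix $m$, write $D=D_m$, and let $\nu$ be $\eta$ conditioned
on $D$. Denote the density of $\nu$ by $p$ and the outer unit normal of $D$ by
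$N$, and set $L=-\Delta+\langle\nabla W,\nabla\rangle$. The potential $W$ is
smooth on $\overline D$. By the standard theory of the Neumann problem (see
\cite[Chapter~7]{Fol95}), the number
\[
 \lambda=\inf\left\{\frac{\E_\nu[|\nabla v|^2]}{\Var_\nu(v)}:\
 v\in H^1(D)\text{ nonconstant}\right\}
\]
is positive, and there is a nonconstant $u\in C^\infty(\overline D)$ with
\[
 Lu=\lambda u\ \text{ in }D,\qquad\langle\nabla u,N\rangle=0\ \text{ on }\partial D.
\]

\textbf{Step 2: Bochner's formula.}
Write $u_i=\partial_iu$. Differentiating the equation gives
$\lambda u_i=Lu_i+\sum_j(\partial_{ij}W)u_j$. Multiply by $u_i$, sum over $i$,
and integrate by parts:
\[
 \lambda\sum_i\E_\nu[u_i^2]
 =\sum_i\E_\nu\left[|\nabla u_i|^2\right]
 +\E_\nu\left[\langle\nabla^2W\,\nabla u,\nabla u\rangle\right]
 -\int_{\partial D}\langle\nabla^2u\,\nabla u,N\rangle\,p\,dS.
\]
On $\partial D$ the vector $\nabla u$ is tangent, so we may differentiate the
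boundary condition along it. This gives
$\langle\nabla^2u\,\nabla u,N\rangle=-\langle\nabla u,\partial_{\nabla u}N\rangle$,
which is nonpositive because $D$ is convex. Using also the assumption on
$\nabla^2W$, we get
\begin{equation}\label{eq:bochner}
 \lambda\sum_i\E_\nu[u_i^2]\ge\sum_i\E_\nu\left[|\nabla u_i|^2\right]
 +\sum_i\E_\nu[k_iu_i^2].
\end{equation}

\textbf{Step 3: Apply the spectral gap to each $u_i$.}
The definition of $\lambda$ gives
$\E_\nu[|\nabla u_i|^2]\ge\lambda\E_\nu[u_i^2]-\lambda(\E_\nu[u_i])^2$. When we
insert this in \eqref{eq:bochner}, the terms $\lambda\E_\nu[u_i^2]$ cancel, leaving
\begin{equation}\label{eq:eigen}
 \sum_i\E_\nu[k_iu_i^2]\le\lambda\sum_i\left(\E_\nu[u_i]\right)^2.
\end{equation}
On the other hand, for each $i$, Cauchy--Schwarz gives
\[
 \left(\E_\nu[u_i]\right)^2\le\E_\nu[1/k_i]\;\E_\nu[k_iu_i^2]
 \le\frac M{\eta(D)}\,\E_\nu[k_iu_i^2].
\]
The left side of \eqref{eq:eigen} is positive, as $u$ is not constant. It follows
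that $1/\lambda\le M/\eta(D)$. Thus every bounded Lipschitz $f$ satisfies
\[
 \Var_\nu(f)\le\frac M{\eta(D_m)}\,\E_\nu\left[|\nabla f|^2\right].
\]
Letting $m\to\infty$ proves the theorem, by dominated convergence.
\end{proof}

\appendix
\section{Approximation}\label{sec:approx}
Suppose that \eqref{eq:poincare} holds with $C=8$ for bounded Lipschitz $f$
whenever $\mu$ is as in Theorem~\ref{thm:main} and $V$ is finite and smooth. We
remove the restrictions on $V$ and on $f$.

Let $\mu$ be any measure as in Theorem~\ref{thm:main}, let $X\sim\mu$, and let $G$
be an independent standard Gaussian vector. The law of
$(X+\eps G)/\sqrt{1+\eps^2}$ is isotropic and unconditional, has a smooth positive
density, and is log-concave by Pr\'ekopa's theorem. As $\eps\to0$, its density
converges to that of $\mu$ in $L^1(\R^n)$. For bounded Lipschitz $f$, the
functions $f$, $f^2$ and $|\nabla f|^2$ lie in $L^\infty(\R^n)$, so
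\eqref{eq:poincare} passes to the limit.

Next, let $f$ be locally Lipschitz with $\E_\mu[|\nabla f|^2]<\infty$. If $f$ is
bounded, apply \eqref{eq:poincare} to the bounded Lipschitz function
$f_R=(1-|x|/R)_+\,f$. Since $f_R\to f$ boundedly as $R\to\infty$, and
$|\nabla f_R|\le|\nabla f|+\|f\|_\infty/R$ almost everywhere, we obtain
\eqref{eq:poincare} for $f$. If $f$ is unbounded, apply this to the truncations
$\max(-\ell,\min(f,\ell))$, whose gradients have norm at most $|\nabla f|$. Then
let $\ell\to\infty$, using Fatou's lemma in the formula
$\Var_\mu(f)=\frac12\iint(f(x)-f(x'))^2\,d\mu(x)\,d\mu(x')$.

\begin{thebibliography}{BKL26}

\bibitem[BK20]{BK20}
F.~Barthe and B.~Klartag, \emph{Spectral gaps, symmetries and log-concave
perturbations}, Bull. Hellenic Math. Soc. \textbf{64} (2020), 1--31.

\bibitem[BK26]{BK26}
K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the
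Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728, 2026.

\bibitem[BKL26]{BKL26}
P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474, 2026.

\bibitem[Fol95]{Fol95}
G.~B. Folland, \emph{Introduction to partial differential equations}, 2nd ed.,
Princeton University Press, 1995.

\bibitem[Kla09]{Kla09}
B.~Klartag, \emph{A Berry--Esseen type inequality for convex bodies with an
unconditional basis}, Probab. Theory Related Fields \textbf{145} (2009), 1--33.

\bibitem[Kla13]{Kla13}
B.~Klartag, \emph{Poincar\'e inequalities and moment maps}, Ann. Fac. Sci.
Toulouse Math. (6) \textbf{22} (2013), 1--41.

\bibitem[Kla23]{Kla23}
B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets},
Ars Inven. Anal. (2023), Paper No.~4.

\bibitem[KLS95]{KLS95}
R.~Kannan, L.~Lov\'asz and M.~Simonovits, \emph{Isoperimetric problems for convex
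bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995),
541--559.

\bibitem[KM16]{KM16}
A.~V. Kolesnikov and E.~Milman, \emph{Riemannian metrics on convex sets with
applications to Poincar\'e and log-Sobolev inequalities}, Calc. Var. Partial
Differential Equations \textbf{55} (2016), Paper No.~77.

\bibitem[KM17]{KM17}
A.~V. Kolesnikov and E.~Milman, \emph{Brascamp--Lieb-type inequalities on weighted
Riemannian manifolds with boundary}, J. Geom. Anal. \textbf{27} (2017),
1680--1702; arXiv:1310.2526.

\bibitem[Mil26]{Mil26}
E.~Milman, \emph{Presenting a simple proof of the KLS theorem via the moment map},
arXiv:2612.30976, 2026.

\bibitem[MZ26]{MZ26}
D.~Mikulincer and I.~Zadik, \emph{A dimension-free bound for the isoperimetric
constant of unconditional log-concave measures}, arXiv:2609.38295, 2026.

\bibitem[Pr\'e73]{Pre73}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci.
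Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[SZ26]{SZ26}
Z.~Song and X.~Zhang, \emph{An $O(1)$ bound for the KLS constant},
arXiv:2610.01447v2, 2026.

\bibitem[Vey10]{Vey10}
L.~Veysseire, \emph{A harmonic mean bound for the spectral gap of the Laplacian on
Riemannian manifolds}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010),
1319--1322.

\end{thebibliography}
\end{document}
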